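\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\def\phi{\varphi}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic maps between Grassmannians]{Holomorphic maps between Grassmannians and rigidity of closed $SU(\ell,m)$-orbits}
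\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Grassmannian, standard embedding, totally geodesic embedding, homogeneous CR manifold, flag domain}
\subjclass[2020]{14M15, 32M10, 32H02, 32V40, 14J60}

\begin{abstract}
Let $Gr(q,p)$ be the Grassmannian of $q$-planes in $\C^{p+q}$, where $2\le q\le p$. We determine all holomorphic maps from $Gr(q,p)$ to $Gr(q',p')$ when $p'+q'\le (q-1)(p+1)$. Each nonconstant one is a totally geodesic diagonal embedding followed by a linear fractional map, and the range is sharp for $q\ge3$. For all $p$ and $q$, we also find the exact range in which every nonconstant holomorphic map is a standard embedding. As applications, we obtain rigidity theorems for CR maps between closed $SU(\ell,m)$-orbits without transversality, and for holomorphic maps between flag domains without properness.
\end{abstract}

\maketitle

\section{Introduction}

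The rigidity of holomorphic maps subject to a boundary condition goes back to the work of Poincar\'e \cite{P07} and Alexander \cite{A74} on spheres. Positive codimension was treated by Webster \cite{W79}, Faran \cite{Fa86}, Huang \cite{H99} and many others. In higher rank the basic result is the theorem of Tsai \cite{T93}, which has been extended in several directions \cite{KZ15,KMS,G26}. In mixed Levi signature, maps between hyperquadrics were studied by Baouendi--Huang \cite{BH05} and Baouendi--Ebenfelt--Huang \cite{BEH11}; see \cite{HZZ} for recent progress on their transversality. Ng \cite{Ng12} and Kim \cite{K18} carried this theory over to closed $SU(\ell,m)$-orbits in Grassmannians.

These orbits are covered by subgrassmannians. In \cite{Ng12,K18} the boundary condition serves to show that the map, or one of its factors, preserves the lines in them. A theorem of Mok \cite{M08} then produces a standard embedding. For a globally defined CR map, however, the restriction to such a subgrassmannian is simply a holomorphic map from one Grassmannian to another. Behind these results there is thus a question with no boundary in it: \emph{what are the holomorphic maps between Grassmannians?}

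Write $Gr(q,p)$ for the Grassmannian of $q$-planes in $\C^{p+q}$. For $q=1$ the question was taken up by Tango \cite{Ta74,Ta76}, who showed that a holomorphic map $\P^p\to Gr(q',p')$ is constant if $p'+q'\le p$. Surjective maps are governed by the theorems of Paranjape--Srinivas \cite{PS89} and Hwang--Mok \cite{HM99}. For $p,q\ge2$, Naldi--Occhetta \cite{NO22} proved that every map is constant if $p'+q'<p+q$. Occhetta--Tondelli \cite{OT24} proved that every nonconstant map is an isomorphism if $p'+q'=p+q$. For larger targets, the results known to us concern special cases, such as Kwon's linearity theorem for embeddings between Grassmannians of $2$-planes.

We answer the question for $p'+q'$ up to almost the dimension $pq$ of the source. Put $V=\C^{p+q}$ and $W=\C^{p'+q'}$, and let $Z^\circ$ denote the annihilator of a subspace $Z$. For integers $s,t\ge0$, not both zero, put
$$V_{s,t}:=V^{s}\oplus (V^*)^{t},\qquad \Delta(Z):=Z^{s}\oplus (Z^\circ)^{t}\subset V_{s,t}.$$
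The diagonal embedding $\Delta$ is totally geodesic for the standard metrics.

\begin{definition}\label{lf}
{\rm A map $f:Gr(q,p)\to Gr(q',p')$ is \emph{linear fractional of type $(s,t)$} if there are subspaces $D\subset V_{s,t}$, $U\subset W$ and a linear map $A:D\to W/U$ such that, for all $Z$,
$$D+\Delta(Z)=V_{s,t},\qquad \ker A\cap\Delta(Z)=0,\qquad f(Z)/U=A(D\cap \Delta(Z)).$$}
\end{definition}

For the types $(1,0)$ and $(0,1)$ these conditions force $D=V_{s,t}$ and $\ker A=0$, and we obtain the \emph{standard embeddings}. The \emph{degree} $d$ of a holomorphic map is defined by $f^*\cO(1)=\cO(d)$. A linear fractional map of type $(s,t)$ has degree $s+t$.

\begin{theorem}\label{main}
Let $2\le q\le p$, and let $f:Gr(q,p)\to Gr(q',p')$ be a nonconstant holomorphic map of degree $d$. Assume that $p'+q'\le pq$. Then
\begin{equation}\label{degree}
d\le q-1,\qquad d(p+q-d)<p'+q'.
\end{equation}
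If $d\le q-2$ or $d=1$, then $f$ is linear fractional of some type $(s,t)$ with $s+t=d$, and
\begin{equation}\label{exist}
q'\ge sq+tp-st,\qquad p'\ge sp+tq-st.
\end{equation}
In particular, this is the case whenever
\begin{equation}\label{range}
p'+q'\le (q-1)(p+1).
\end{equation}
Conversely, maps of type $(s,t)$ exist whenever $1\le s+t\le q$ and \eqref{exist} holds.
\end{theorem}

Both ranges are optimal. For $p'+q'=pq+1$ there are maps of every degree. For $q\ge3$ and $p'+q'=(q-1)(p+1)+1$ there is a map of degree $q-1$ which is not linear fractional (Example~\ref{sharp}). We do not classify the maps of degree $q-1\geq 2$, which can occur only beyond \eqref{range}.

\begin{corollary}\label{main-cor}
Let $2\le q\le p$. Put $N=2(p+q)-4$ if $q\le3$, and $N=2(p+q)-3$ if $q\ge4$.
\begin{enumerate}
\item If $p'+q'\le N$, then every nonconstant holomorphic map $Gr(q,p)\to Gr(q',p')$ is a standard embedding. For all $p,q$, this fails for some $p',q'$ with $p'+q'=N+1$.
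\item If $p'+q'\le (q-1)(p+1)$, then a nonconstant holomorphic map exists if and only if $\min(p',q')\ge q$ and $\max(p',q')\ge p$.
\end{enumerate}
\end{corollary}

Now equip $V$ with a Hermitian form having $\ell$ negative and $m=p+q-\ell\ge\ell$ positive eigenvalues, and similarly $W$. The null $q$-planes form the closed $SU(\ell,m)$-orbit $S^\ell_{q,p}$. The negative definite $q$-planes form a flag domain $D^\ell_{q,p}$. For a map $f$ into a Grassmannian, let $f^\circ(Z):=f(Z)^\circ$ be the dual map.

\begin{theorem}\label{cr}
Assume that $2\le q\le \ell-2$ and $\ell'\le 2\ell-4$.
\begin{enumerate}
\item A smooth CR map $f:S^\ell_{q,p}\to S^{\ell'}_{q',p'}$ either extends to a standard embedding of $Gr(q,p)$, or takes its values in one maximal complex submanifold of $S^{\ell'}_{q',p'}$.
\item Every nonconstant holomorphic map $f:D^\ell_{q,p}\to D^{\ell'}_{q',p'}$ is induced by a linear map. That is, after possibly replacing $(f,W)$ by $(f^\circ,W^*)$, there are $U\subset W$ and a linear map $A:V\to W/U$ with $f(Z)/U=A(Z)$ for general $Z$.
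\end{enumerate}
\end{theorem}

The global result of Kim \cite[Corollary 1.2]{K18} assumes that $f$ is a transversal embedding, that $\ell'-q'<2(\ell-q)$, and that $q'(\ell'-\ell+q-q')<q(\ell-q)$. None of these is assumed in (1), and no boundary condition is assumed in (2). On the other hand, \cite{K18} allows large $\ell'$ when $q'$ is large, and also treats germs, so neither result contains the other.

\medskip

Our method rests on the fact that a covector of $Gr(q,p)$ is an endomorphism of $V$. Pull back by $f$ a covector of rank one. While that covector is kept fixed, the base point runs over a compact set, so the endomorphism obtained is constant. In \S\ref{universal} we deduce that these compact sets are subgrassmannians, which gives \eqref{degree}. In \S\ref{adapted} we determine $f$ along them. In \S\ref{fixed} we propagate this information through the space of lines. The theorems are proved in \S\ref{proofs}.

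Transporting distinguished cones by a holomorphic map is in the spirit of \cite{HM99}. The descent in \S\ref{fixed} adapts the standard construction for vector bundles on projective spaces \cite{OSS}. Generalized linear fractional maps between Grassmannians appear in the work of Neretin \cite{Ne99}.

\section{Preliminaries and subgrassmannians}\label{preli}

Let $X=Gr(q,p)$ with $p,q\ge2$, and put $n=p+q$, $n'=p'+q'$. For a vector space $B$ we also write $Gr(q,B)$ for its Grassmannian of $q$-planes. Holomorphic maps and bundles on $X$ are algebraic, and \emph{general} means outside a proper algebraic subset. Let $\cS$ and $\cQ$ be the tautological subbundle and quotient bundle. Then $T_ZX=\Hom(Z,V/Z)$, and the trace pairing gives
\begin{equation}\label{cot}
T_Z^*X=\Hom(V/Z,Z)=\{\phi\in\End V:\im\phi\subset Z\subset\ker\phi\}.
\end{equation}

A holomorphic map $f:X\to Gr(q',p')$ defines globally generated bundles $E$ and $F$, with fibers $E_Z=f(Z)^*$ and $F_Z=W/f(Z)$, and an exact sequence
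\begin{equation}\label{euler}
0\to E^*\to W\otimes\cO\to F\to0.
\end{equation}
Both have determinant $\cO(d)$. Passing to $f^\circ$ interchanges them. If $d=0$ then $f$ is constant, and otherwise $f$ is finite.

For subspaces $K\subset H\subset V$, put $[K,H]:=\{Z\in X:K\subset Z\subset H\}$. If $\dim K=a$ and $\codim H=b$, this is a subgrassmannian $Gr(q-a,p-b)$, whose \emph{rank} is $\min(q-a,p-b)$. Let $\cS_0=\cS/K$ and $\cQ_0=H/\cS$ be its tautological bundles. Its conormal space consists of the covectors $\psi$ with $\psi(H)\subset K$, and its normal bundle is
\begin{equation}\label{normal}
N_{[K,H]}\cong \cQ_0^{a}\oplus(\cS_0^*)^{b}\oplus\cO^{ab}.
\end{equation}
If the rank is at least two, then $\cS_0^*$ and $\cQ_0$ have only scalar endomorphisms, and by Bott's theorem
\begin{equation}\label{hom}
\Hom(\cS_0^*,\cQ_0)=\Hom(\cQ_0,\cS_0^*)=\Hom(\cS_0^*,\cO)=\Hom(\cQ_0,\cO)=0.
\end{equation}

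Put $X_\pm=Gr(q\pm1,V)$. The maximal linear subspaces of $X$ are
$$P_Y:=[Y,V]\cong\P^p\quad(Y\in X_-),\qquad P^T:=[0,T]\cong\P^q\quad(T\in X_+).$$
Let $\Theta$ denote the tangent bundle of a projective space twisted by $\cO(-1)$. Then
\begin{equation}\label{restr}
\begin{aligned}
\cS^*|_{P_Y}&\cong\cO(1)\oplus\cO^{q-1},&\qquad \cQ|_{P_Y}&\cong\Theta,\\
\cS^*|_{P^T}&\cong\Theta,& \cQ|_{P^T}&\cong\cO(1)\oplus\cO^{p-1}.
\end{aligned}
\end{equation}
The lines of $X$ are the sets $P_Y^T:=[Y,T]$ with $Y\subset T$. They form a flag manifold $\cF$ with projections $\pi_\pm:\cF\to X_\pm$. For a subgrassmannian $L$, let $\cF_L\subset\cF$ be the set of lines in $L$.

\begin{lemma}\label{divisor}
If $L$ has rank at least two, then every nonzero effective divisor of $\cF$ meets $\cF_L$.
\end{lemma}
\begin{proof}
The Picard groups of $\cF$ and of $\cF_L$ are both freely generated by $\pi_-^*\cO(1)$ and $\pi_+^*\cO(1)$. So a divisor disjoint from $\cF_L$ has trivial class.
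\end{proof}

The next lemma is a form of Horrocks' argument; see \cite{OSS}.

\begin{lemma}\label{horrocks}
Let $\cG$ be a vector bundle on a projective space $P$, and let $\Pi\subset P$ be a linear subspace of positive dimension. If $H^0(\Pi,\cG(-j))=0$ for all $j\ge2$, then the restriction $H^0(P,\cG(-1))\to H^0(\Pi,\cG(-1))$ is injective. If also $H^1(\Pi,\cG(-j))=0$ for all $j\ge2$, it is bijective.
\end{lemma}
\begin{proof}
Suppose first that $\Pi$ is a hyperplane. For $i\le1$ and large $j$ we have $H^i(P,\cG(-j))=0$. By descending induction on $j$, the sequences
$$0\to\cG(-j-1)\to\cG(-j)\to\cG(-j)|_\Pi\to0$$
show that each of the two hypotheses passes from $\Pi$ to $P$. The sequence with $j=1$ then gives the conclusion. The general case follows by induction on the codimension.
\end{proof}

We also use the following special case of \cite[Proposition 1.2]{AW01}.

\begin{lemma}\label{trivial}
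A vector bundle on a Grassmannian whose restriction to every line is trivial is itself trivial.
\end{lemma}

We close this section with the existence statements.

\begin{lemma}\label{count}
Let $1\le s+t\le q\le p$. A linear fractional map of type $(s,t)$ from $X$ to $Gr(q',p')$ exists if and only if \eqref{exist} holds.
\end{lemma}
\begin{proof}
The union $\Gamma$ of the spaces $\Delta(Z)$ is a closed irreducible cone. It consists of the points $(v_1,\dots,v_s,h_1,\dots,h_t)$ with all $h_j(v_i)=0$. Looking at the open subset where the $v_i$ are independent, we see that $\codim\Gamma=st$. Likewise the union $\Gamma'\subset V_{s,t}^*$ of the spaces $\Delta(Z)^\circ$ has codimension $st$.

The first two conditions of Definition~\ref{lf} say that $D^\circ\cap\Gamma'=0$ and $\ker A\cap\Gamma=0$. Hence $\codim D\le st$ and $\dim\ker A\le st$. Now \eqref{exist} follows from
$$q'=\dim U+sq+tp-\codim D,\qquad p'\ge sp+tq-\dim\ker A.$$

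Conversely, let $D_0\subset V_{s,t}$ be a general subspace of dimension $st$. Then $D_0\cap\Gamma=0$, and $\Gamma'\cap D_0^\circ$ has codimension $st$ in $D_0^\circ$. So there is $D\supset D_0$ of codimension $st$ with $D^\circ\cap\Gamma'=0$. The projection $A:D\to D/D_0$ gives a map with equality in \eqref{exist}. Composing it with standard embeddings gives the other cases.
\end{proof}

\begin{example}\label{sharp}
Let $q\le p$.

(a) A general choice of $pq+1$ sections of $\cO(d)$ gives a map $X\to\P^{pq}$ of degree $d$. Here $n'=pq+1$.

(b) Let $q\ge3$. All vectors of $\bigwedge^{q-1}Z$ are decomposable. Thus these $q$-dimensional spaces sweep out the cone over $X_-$, which has dimension $(q-1)(p+1)+1$. A general linear map from $\bigwedge^{q-1}V$ onto a space $W$ of this dimension is injective on each of them. We obtain a map of degree $q-1$ with $q'=q$ and $n'=(q-1)(p+1)+1$. It is not linear fractional, by Lemma~\ref{count}, because $sq+tp-st>q$ when $2\le s+t\le q$.
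\end{example}

\section{The universal space of covectors}\label{universal}

In this section and the next, $q\le p$ and $f$ is nonconstant. Let
$$\cI:=\{(Z,v,\xi)\in X\times W\times W^*: v\in f(Z),\ \xi\in f(Z)^\circ\}$$
be the total space of $E^*\oplus F^*$, and let $\pi(Z,v,\xi)=(v,\xi)$. Define $\Phi(Z,v,\xi)\in T_Z^*X$ to be the pullback of the covector $v\otimes\xi$, so that
$$\tr\big(\Phi(Z,v,\xi)\,\tau\big)=\xi\big(df(\tau)v\big),\qquad \tau\in T_ZX.$$
By \eqref{cot}, $\Phi$ is a holomorphic map from $\cI$ to the \emph{fixed} vector space $\End V$. It is bilinear in $(v,\xi)$. Let $r$ be the largest rank of its values. Then $1\le r\le q$.

Let $(Z,v,\xi)\in\cI$ be general, and put
$$\phi:=\Phi(Z,v,\xi),\qquad K:=\im\phi,\qquad H:=\ker\phi.$$
Regard the fiber $\pi^{-1}(v,\xi)$ as a subset of $X$, and let $L$ be its connected component through $Z$. We call $L$ a \emph{general leaf}.

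\begin{proposition}\label{leaf}
We have $L=[K,H]$ and $r(n-r)<n'$. Moreover, for some $e$,
\begin{equation}\label{split}
(F\oplus E)|_L\cong N_L\oplus\cO^{e}.
\end{equation}
The pairs $(K,H)$ arising from any dense open subset of $\cI$ are Zariski dense in the manifold of flags $K\subset H$ with $\dim K=\codim H=r$.
\end{proposition}
\begin{proof}
The map $\pi$ is proper, so its image $J$ is a variety. By generic smoothness, $J$ is smooth at $(v,\xi)$, and $\pi:\cI\to J$ is a submersion along the whole fiber. Thus $L$ is a compact submanifold of $X$. Over $L$, define
$$\gamma:TX\to F\oplus E,\qquad \gamma(\tau)=\big(df(\tau)v,\,-\xi\circ df(\tau)\big).$$
Differentiating the equations of $\cI$, we see that $(\tau,\dot v,\dot\xi)$ is tangent to $\cI$ exactly when $(\dot v,\dot\xi)$ projects to $\gamma(\tau)$ under $W\oplus W^*\to F\oplus E$. Hence $\ker\gamma=TL$. Also, at every point of $L$, the preimage of $\im\gamma$ in $W\oplus W^*$ is the fixed subspace $T_{(v,\xi)}J$. A linear complement of this subspace gives a trivial complement of $\im\gamma\cong N_L$. This proves \eqref{split}.

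The holomorphic map $\Phi(\cdot,v,\xi)$ is constant on the compact connected manifold $L$. By \eqref{cot} this gives $L\subset[K,H]$. Therefore
$$\rk\gamma=\codim L\ge\codim\,[K,H]=r(n-r).$$
On the other hand, the transpose of $\gamma$ at $Z$ is
\begin{equation}\label{transpose}
\gamma^t(\eta,u)=\Phi(Z,v,\eta)-\Phi(Z,u,\xi).
\end{equation}
Its image is that of the differential of $\Phi(Z,\cdot,\cdot)$ at $(v,\xi)$. The latter map takes its values in the irreducible variety $\Sigma_r\subset T_Z^*X$ of matrices of rank at most $r$, which is smooth of dimension $r(n-r)$ at $\phi$. So $\rk\gamma\le r(n-r)$.

Equality therefore holds. It follows that $L=[K,H]$, and that $\Phi(Z,\cdot,\cdot)$ has dense image in $\Sigma_r$ for general $Z$. This gives the density assertion. Finally, $\gamma^t$ is defined on a space of dimension $n'$ and kills $(\xi,v)\ne0$. Hence $r(n-r)<n'$.
\end{proof}

\begin{corollary}\label{deg}
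If $n'\le pq$, then $r\le q-1$ and $d=r$.
\end{corollary}
\begin{proof}
Since $r(n-r)<pq=q(n-q)$, we have $r<q$. Thus $L$ has positive dimension. Comparing first Chern classes in \eqref{split}, by means of \eqref{normal}, gives $2d=2r$.
\end{proof}

\section{Subgrassmannians adapted to $f$}\label{adapted}

On any line, the globally generated bundles $E$ and $F$ have degree $d$. So $E(-1)$ and $F(-1)$ have $h^0=d$ and $h^1=0$ there.

\begin{definition}\label{def-ad}
{\rm A subgrassmannian $L$ of rank at least two is \emph{adapted to $f$, of type $(s,t)$,} if the following hold for every line $P^T_Y\subset L$.
\begin{enumerate}
\item[i)] We have
$$h^0(P_Y,E(-1))=h^0(P^T,F(-1))=s,\qquad h^0(P^T,E(-1))=h^0(P_Y,F(-1))=t,$$
and these are also the values at general points of $X_-$ and $X_+$.
\item[ii)] For $\cG=E$ and $\cG=F$, restriction gives an isomorphism
$$H^0(P_Y,\cG(-1))\oplus H^0(P^T,\cG(-1))\to H^0(P_Y^T,\cG(-1)).$$
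\end{enumerate}}
\end{definition}

In the rest of this section we assume that $d=r\le q-2$, and show that a general leaf $L=[K,H]$ is adapted to $f$. Note that $L$ has rank at least two.

\subsection{Determination of $E|_L$ and $F|_L$}
\begin{lemma}\label{KS}
There are $s,t\ge0$ with $s+t=r$, independent of the general leaf, such that
$$E|_L\cong(\cS_0^*)^{s}\oplus\cQ_0^{t}\oplus\cO^{a},\qquad F|_L\cong\cQ_0^{s}\oplus(\cS_0^*)^{t}\oplus\cO^{b}$$
for some $a,b$.
\end{lemma}
\begin{proof}
By \eqref{split} and \eqref{normal}, $(E\oplus F)|_L$ is the sum of $(\cS_0^*)^r$, $\cQ_0^r$ and a trivial bundle. By the Krull--Schmidt theorem \cite{At56}, $E|_L$ has the stated form, and $F|_L$ contains the remaining summands. Since $d=r$, we get $s+t=r$. On a plane contained in some $P_Y\cap L$, \eqref{restr} gives $c_2(E)=\binom r2+t$. So $t$ depends only on $f$.
\end{proof}

\subsection{Determination of the conormal spaces}
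Keep $v$ fixed. Whenever $v\in f(Z')$, put
$$B(Z'):=\{\Phi(Z',v,\eta):\eta\in f(Z')^\circ\}.$$
This is a linear space of matrices of rank at most $r$. Let $Z'\in L$. Then $\phi\in B(Z')$, and $B(Z')\subset N_L^*$ by \eqref{transpose}. So each $\psi\in B(Z')$ maps $H$ into $K$, and induces maps
$$R_\psi:H/Z'\to K,\qquad C_\psi:V/H\to Z'/K.$$

\begin{lemma}\label{compression}
There are subspaces $K_1\subset K$ of dimension $s$ and $H_1\supset H$ of codimension $t$ such that the following hold for every $Z'\in L$.
\begin{enumerate}
\item The map $\psi\mapsto(R_\psi,C_\psi)$ sends $B(Z')$ onto
$$\Hom(H/Z',K_1)\oplus\Hom(V/H_1,Z'/K).$$
\item We have $\psi(H_1)\subset K_1$ for all $\psi\in B(Z')$. No other pair of subspaces of the same dimensions has this property.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the surjection of bundles
$$(F^*\oplus E^*)|_L\xrightarrow{\ \gamma^t\ }N_L^*\xrightarrow{(R,C)}(K\otimes\cQ_0^*)\oplus(H^\circ\otimes\cS_0).$$
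By Lemma~\ref{KS} and \eqref{hom}, it kills the trivial summands. On the summands $(\cQ_0^*)^r$ and $\cS_0^r$ it is given by two constant $r\times r$ matrices, which are invertible by surjectivity. Hence the image of $F^*|_L$ is $(K_1\otimes\cQ_0^*)\oplus(H_1^\circ\otimes\cS_0)$, for fixed subspaces $K_1$ and $H_1$ of the stated dimensions.

(2) Choose complements of $H/Z'$ in $V/Z'$ and of $K$ in $Z'$. Identify the first one with $K$ by means of $\phi$. Then
$$\phi=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad \psi=\begin{pmatrix}M&R\\C&0\end{pmatrix}.$$
Since $\phi+\epsilon\psi$ has rank at most $r$, we have $C(I+\epsilon M)^{-1}R=0$ for small $\epsilon$. This yields the identities
$$CR=0,\qquad CMR=0,$$
which are classical for spaces of bounded rank \cite{Atk83}. By (1) and a comparison of dimensions, the first identity gives $\phi(H_1)=K_1$. Thus $C$ ranges over $\Hom(K/K_1,Z'/K)$. To prove $\psi(H_1)\subset K_1$, it remains to show that the map $\mu:K_1\to K/K_1$ induced by $M$ is zero.

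Split the surjection in (1), and write $\mu=\mu_0+\mu_1(R)+\mu_2(C)$, where $\mu_0$ is a linear function on the kernel of that surjection. Separate the terms of $C\mu R=0$ by their degrees in the three groups of variables. Since $R$ and $C$ are independent and arbitrary, we obtain
$$\mu_0=0,\qquad \mu_1(R)R=0,\qquad C\mu_2(C)=0.$$
Suppose that $R'y=0$ for some $y\neq0$. Apply the second identity to $R+R'$ and evaluate at $y$. This gives $\mu_1(R')Ry=0$ for all $R$, and hence $\mu_1(R')=0$. As $\dim H/Z'\ge2$, such maps $R'$ span $\Hom(H/Z',K_1)$. So $\mu_1=0$. The transposed argument, with $\dim Z'/K\ge2$, gives $\mu_2=0$.

Finally, let $(K_2,H_2)$ be a second pair with the same property. Since $\rk\phi=s+t$, we must have $H\subset H_2$ and $\phi(H_2)=K_2$. Then every $R_\psi$ takes its values in $K_2$. By (1), $K_2=K_1$, and so $H_2=\phi^{-1}(K_1)=H_1$.
\end{proof}

\subsection{Enlargement of the leaf}
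Let $G:=[K_1,H_1]\supset L$, with tautological bundles $\cS_1$ and $\cQ_1$.

\begin{lemma}\label{enlarge}
For some $c,c'$ there is an exact sequence
\begin{equation}\label{resol}
0\to\cO^{c}\to\cQ_1^{s}\oplus(\cS_1^*)^{t}\oplus\cO^{c'}\to F|_G\to0.
\end{equation}
\end{lemma}
\begin{proof}
Let $X_v$ be the component through $Z$ of $\{Z':v\in f(Z')\}$. The first paragraph of the proof of Proposition~\ref{leaf} applies equally to the projection $(Z',v')\mapsto v'$ from the total space of $E^*$. It shows that $X_v$ is a compact submanifold and that
\begin{equation}\label{split2}
F|_{X_v}\cong N_{X_v}\oplus\cO^{e'}.
\end{equation}

By the uniqueness in Lemma~\ref{compression}(2), the pair $(K_1,H_1)$ depends only on $(Z,v)$. It therefore defines a rational map $\kappa$ on $X_v$, which is constant on the general leaves belonging to $v$. Since $(Z,v)$ is general, $\kappa$ is regular and of constant rank near $Z$. Its fiber through $Z$ lies in $G$. The tangent space of this fiber contains
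$$T_Z[\im\psi,\ker\psi]=\Hom(Z/\im\psi,\ \ker\psi/Z)$$
for all general $\psi\in B(Z)$.

Near $\phi$, the map $\psi\mapsto(\im\psi,\ker\psi)$ sends $B(Z)$ into the manifold of pairs $(K',H')$ with
$$K_1\subset K'\subset Z\subset H'\subset H_1,\qquad \dim K'=\codim H'=r.$$
With the identifications used above, its differential at $\phi$ is $(C,-R)$. This is surjective by Lemma~\ref{compression}(1). So the above tangent spaces span $\Hom(Z/K_1,H_1/Z)=T_ZG$. Hence the fiber of $\kappa$ is open in $G$, and $G\subset X_v$.

The same holds at all points of $X_v$ near $Z$. We thus have a family of compact submanifolds of $X_v$, parametrized by a local transversal to $G$ at $Z$. It provides $c=\dim X_v-\dim G$ global sections of $N_{G/X_v}$ which are independent at $Z$. By \eqref{normal} and \eqref{split2}, this bundle has degree $(s+t)-d=0$. So the sections are independent everywhere, and $N_{G/X_v}$ is trivial. Now \eqref{resol} follows from \eqref{normal}, \eqref{split2} and
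$$0\to N_{G/X_v}\to N_G\to N_{X_v}|_G\to0.\qedhere$$
\end{proof}

\begin{proposition}\label{leaf-adapted}
If $d=r\le q-2$, then a general leaf is adapted to $f$.
\end{proposition}
\begin{proof}
Let $P_Y^T\subset L$. We first compute $h^0(P_Y,F(-1))$. If $s=0$, put $\Pi=P_Y\cap L$. Then $\dim\Pi\ge2$, and $F|_\Pi$ is the sum of $\cO(1)^t$ and a trivial bundle. If $s\ge1$, put $\Pi=P_Y\cap G$. Then $\dim\Pi=p-r+s\ge3$, and \eqref{resol} restricts to
$$0\to\cO^{c}\to\Theta^{s}\oplus\cO(1)^{t}\oplus\cO^{c''}\to F|_\Pi\to0.$$
On a projective space of dimension at least three, we have $H^0(\Theta(-1))=0$, and the groups $H^1(\Theta(j))$, $H^1(\cO(j))$, $H^2(\cO(j))$ vanish for all $j$. So in both cases
$$h^0(\Pi,F(-1))=t,\qquad H^0(\Pi,F(-j))=H^1(\Pi,F(-j))=0\quad(j\ge2).$$
Lemma~\ref{horrocks} gives $h^0(P_Y,F(-1))=t$.

In the same way $h^0(P^T,F(-1))=s$. Here we use $\Pi=P^T\cap L$ if $t=0$, and $\Pi=P^T\cap G$, of dimension $q-r+t\ge3$, if $t\ge1$. The dual map $f^\circ$ has the same leaves, with $E,F$ and $s,t$ interchanged. This gives the two values for $E$. By the density in Proposition~\ref{leaf}, the four values are attained on dense subsets of $X_\pm$. So they are the general values, and i) holds.

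By Lemma~\ref{KS} and \eqref{restr}, ii) holds with $P_Y$ and $P^T$ replaced by $P_Y\cap L$ and $P^T\cap L$. The restrictions of sections to these smaller spaces are injective by Lemma~\ref{horrocks}. They are bijective because the dimensions agree. This proves ii).
\end{proof}

\section{Construction of the linear fractional map}\label{fixed}

In this section we assume only that $p,q\ge2$.

\begin{proposition}\label{realize}
If some subgrassmannian $L$ is adapted to $f$, of type $(s,t)$, then $f$ is linear fractional of type $(s,t)$.
\end{proposition}
\begin{proof}
Let $\mathcal U=\{(Y,Z,T):Y\subset Z\subset T\}$ be the universal line, with projection $\varpi:\mathcal U\to\cF$. Consider the line bundles
$$\mathcal A:=Z/Y,\qquad \mathcal A':=(T/Z)^*.$$
The first is $\cO(-1)$ on each $P_Y$, and the second is $\cO(-1)$ on each $P^T$. Their product is the relative cotangent bundle of $\varpi$.

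\smallskip
\emph{Step 1. A pairing.} On a line, the connecting homomorphism of \eqref{euler} is an isomorphism $H^0(F(-1))\to H^1(E^*(-1))$. With Serre duality this gives a perfect pairing
\begin{equation}\label{pair}
H^0(P_Y^T,E(-1))\times H^0(P_Y^T,F(-1))\to H^1(P_Y^T,\cO(-2)).
\end{equation}
In families, it is a pairing $\varpi_*(E\otimes\mathcal A)\otimes\varpi_*(F\otimes\mathcal A')\to\cO_\cF$.

Two sections which both extend to $P_Y$ pair to zero, because $H^1(P_Y,\cO(-2))=0$. By Definition~\ref{def-ad}, it follows that for every line in $L$ the pairing \eqref{pair} restricts to a perfect pairing between $H^0(P_Y,E(-1))$ and $H^0(P^T,F(-1))$.

\smallskip
\emph{Step 2. Descent.} Let $\cN$ be the direct image of $E\otimes\mathcal A$ under the projection $\{Y\subset Z\}\to X_-$. Let $\cN'$ be the direct image of $F\otimes\mathcal A'$ under $\{Z\subset T\}\to X_+$. Direct images of vector bundles under smooth projective morphisms with connected fibers are reflexive, and so are flat pullbacks of reflexive sheaves \cite[Corollary 1.7, Proposition 1.8]{Ha80}.

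By Definition~\ref{def-ad}\,i) and Grauert's theorem, $\cN$ and $\cN'$ have rank $s$. Near $\pi_-(\cF_L)$ and $\pi_+(\cF_L)$ they are locally free, with fibers $H^0(P_Y,E(-1))$ and $H^0(P^T,F(-1))$. Restriction to lines, followed by \eqref{pair}, defines a morphism of reflexive sheaves
$$\theta:\pi_-^*\cN\to\pi_+^*(\cN'^*).$$
By Step 1, it is an isomorphism near $\cF_L$. The divisor of $\det\theta$ therefore misses $\cF_L$, and is zero by Lemma~\ref{divisor}. So $\theta$ is an isomorphism outside codimension two, and hence everywhere.

Consequently, the set where $\pi_-^*\cN$ is not locally free is a union of fibers of $\pi_-$, and also a union of fibers of $\pi_+$. Any two points of $\cF$ are joined by a chain of such fibers, so this set is empty. Thus $\cN$ is a vector bundle. By means of $\theta$, it is trivial on each $Gr(q-1,T)\subset X_-$. Every line of $X_-$ lies in one of these. By Lemma~\ref{trivial}, $\cN\cong\cO^s$.

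The direct image of $\mathcal A$ under $\{Y\subset Z\}\to X$ is $\cS$. Hence
$$\Hom(\cS^*,E)=H^0(X_-,\cN)\cong\C^s.$$
For every line $P_Y^T\subset L$, restriction to the subbundle $\mathcal A^*\subset\cS^*|_{P_Y}$ maps this space isomorphically onto $H^0(P_Y,E(-1))$.

The identification $Z\mapsto Z^\circ$ of $X$ with $Gr(p,V^*)$ interchanges $\cS^*$ with $\cQ$, and the spaces $P_Y$ with the spaces $P^T$. So the same argument gives $\Hom(\cQ,E)\cong\C^t$, mapping isomorphically onto $H^0(P^T,E(-1))$.

\smallskip
\emph{Step 3. The fixed subspaces.} Put $E_0=(\cS^*)^s\oplus\cQ^t$. Bases of the two spaces just found give a homomorphism $\Psi:E_0\to E$. It induces a map
$$\varpi_*(E_0\otimes\mathcal A)\to\varpi_*(E\otimes\mathcal A)$$
between vector bundles of rank $d$ on $\cF$. By Definition~\ref{def-ad}\,ii), this map is an isomorphism along $\cF_L$. By Lemma~\ref{divisor}, it is an isomorphism everywhere.

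Define a vector bundle $\cK$ by
\begin{equation}\label{kernel}
0\to\cK\to E_0\oplus(W^*\otimes\cO)\to E\to0,
\end{equation}
where the last map is the sum of $\Psi$ and the evaluation map. On every line, $\cK$ has degree zero and $H^0(\cK(-1))=0$. So $\cK$ is trivial on all lines, and hence trivial by Lemma~\ref{trivial}.

We have $H^0(X,E_0)=V_{s,t}^*$, and the fiber of $E_0^*$ at $Z$ is $\Delta(Z)$. Let $\Lambda\subset V_{s,t}\oplus W$ be the annihilator of $H^0(X,\cK)\subset V_{s,t}^*\oplus W^*$. The dual of \eqref{kernel} says that, for every $Z$,
$$\Lambda+(\Delta(Z)\oplus W)=V_{s,t}\oplus W,$$
and that $\Lambda\cap(\Delta(Z)\oplus W)$ projects isomorphically onto $f(Z)$. Let $D$ be the projection of $\Lambda$ to $V_{s,t}$, and let $U=\Lambda\cap W$. Then $\Lambda/U$ is the graph of a linear map $A:D\to W/U$, and $(D,U,A)$ satisfies Definition~\ref{lf}.
\end{proof}

The case of degree one is known; see \cite{Ne99,M08}. We include the short deduction from Proposition~\ref{realize}.

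\begin{lemma}\label{one}
If $d=1$, then either $f$ is a standard embedding, or all values of $df$ have rank at most one.
\end{lemma}
\begin{proof}
The map $f$ sends each $P_Y$ and each $P^T$ isomorphically onto a linear subspace of the target. This subspace lies in some $P_{Y'}$ or in some $P^{T'}$. By \eqref{restr}, the two possibilities are distinguished by $c_2(E)$. So the same possibility occurs for all members of each family.

Suppose that both families are sent into spaces $P_{Y'}$. For a line $P_Y^T$ through $Z$, its image determines a hyperplane $Y'\subset f(Z)$. This hyperplane is unchanged if we vary only $Y$ or only $T$, so it depends only on $Z$. The tangents to these lines span $T_ZX$. Hence all values of $df$ at $Z$ vanish on $Y'$ and have rank at most one. The case of spaces $P^{T'}$ is dual.

In the two remaining cases, \eqref{restr} shows that $L=X$ is adapted to $f$, of type $(1,0)$ or $(0,1)$. Proposition~\ref{realize} then applies.
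\end{proof}

\section{Rigidity and the proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{leaf} and Corollary~\ref{deg} give \eqref{degree}, together with $d=r$. If $d\le q-2$, then $f$ is linear fractional by Propositions~\ref{leaf-adapted} and~\ref{realize}.

Let $d=1$. Since $f$ is finite, $df$ is injective at a general point. A linear space of $p'\times q'$ matrices of rank at most one has dimension at most $\max(p',q')<pq$. So $f$ is a standard embedding by Lemma~\ref{one}.

The function $x(n-x)$ is increasing on $[0,q]$, and equals $(q-1)(p+1)$ at $x=q-1$. Hence \eqref{range} and \eqref{degree} imply $d\le q-2$. The assertions about \eqref{exist} are Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
(1) We have $2(n-2)\le pq$. So if $n'\le 2(n-2)$, then \eqref{degree} forces $d=1$, and $f$ is a standard embedding.

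Let $q\ge4$ and $n'=2n-3$. Then \eqref{range} holds, because $(p-1)(q-3)\ge1$. Adding the inequalities \eqref{exist} gives
$$n'\ge dn-2st\ge dn-d^2/2.$$
For $2\le d\le q$ the right side is at least $2n-2$. Hence again $d=1$.

Maps of degree at least two with $n'=N+1$ are given by Example~\ref{sharp}(a) for $q=2$, by Example~\ref{sharp}(b) for $q=3$, and by Lemma~\ref{count} with $s=t=1$ for $q\ge4$.

(2) If $s\ge1$, then \eqref{exist} implies $q'\ge q$ and $p'\ge p$. If $s=0$, it implies $q'\ge p$ and $p'\ge q$. In either case a standard embedding exists.
\end{proof}

For Theorem~\ref{cr} we propagate rigidity along chains of subgrassmannians, as in \cite{Ng12,K18}.

\begin{lemma}\label{chain}
Let $B_0\subset V$ have dimension $\ell\ge q+2$. Let $\Omega\subset X$ be a connected open set containing $C=Gr(q,B_0)$, and let $f:\Omega\to Gr(q',p')$ be holomorphic. If $f|_C$ is constant, then so is $f$.

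Suppose that $f|_C$ is a standard embedding of type $(1,0)$, and put $U=\bigcap_{Z\in C}f(Z)$. Then there is a linear map $A:V\to W/U$ such that
$$U\subset f(Z),\qquad A(Z)\subset f(Z)/U\qquad(Z\in\Omega),$$
with equality in the second inclusion for general $Z$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a small convex neighborhood of $B_0$ in an affine chart of $Gr(\ell,V)$. Call two of its members \emph{adjacent} if they meet in dimension $\ell-1$. In the chart this means that they differ by a matrix of rank one. Hence any two members are joined by a chain of adjacent ones. If both contain a given vector, the chain can be chosen to contain it too.

The degree of $f$ on $Gr(q,B)$ is independent of $B\in\mathcal B$. If it is zero, then $f$ is constant on each $Gr(q,B)$. Adjacent ones intersect, and together they fill a neighborhood of $C$. So $f$ is constant.

In the second case, after shrinking $\mathcal B$, the differential of each restriction takes a value of rank two. By Lemma~\ref{one}, each restriction is a standard embedding. It has type $(1,0)$, since the type is determined by $c_2(E)$. Thus $f(Z)/U_B=A_B(Z)$ for $Z\subset B$, with $A_B$ injective. If $B'\subset B$ is a hyperplane and $0\neq x\in B'$, then $\dim B'\ge q+1$, and so
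$$U_B=\bigcap_{Z\subset B'}f(Z),\qquad \C A_B(x)=\bigcap_{x\in Z\subset B'}f(Z)/U_B.$$
Passing along chains, we find that $U_B=U$ for all $B$. We also find that $[x]\mapsto[A_B(x)]$ is a well-defined holomorphic map on a connected neighborhood of $\P(B_0)$ in $\P(V)$.

Meromorphic functions on a connected neighborhood of a line in projective space are rational \cite{Ba68}. So this map is rational. It has degree one on a general nearby line, and is therefore induced by a linear map $A$. The assertions now hold near $C$, and on $\Omega$ by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cr}]
(1) Since $q<\ell$, the convex hull of the image of the Levi form of $S^\ell_{q,p}$ is the whole normal space. By \cite{BoP82}, $f$ extends holomorphically to a connected neighborhood $\Omega$ of $S^\ell_{q,p}$; see also \cite{K18}.

Let $B_0$ be a null subspace of dimension $\ell$, and let $C=Gr(q,B_0)$. The spaces $f(Z)$, $Z\in C$, are null and depend holomorphically on $Z$. By polarization they are mutually orthogonal. So they span a null subspace $W_1$, and $\dim W_1\le\ell'\le2\ell-4$. Apply Corollary~\ref{main-cor}(1) to $f:C\to Gr(q',W_1)$, replacing $C$ by its dual Grassmannian if $q>\ell-q$. We find that $f|_C$ is constant or a standard embedding. If it is constant, then so is $f$, by Lemma~\ref{chain}.

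If $f|_C$ has type $(0,1)$, then $f^\circ|_C$ has type $(1,0)$. Lemma~\ref{chain} gives $W_1^\circ\subset f(Z)^\circ$ on $\Omega$. So all $f(Z)$ lie in the null subspace $W_1$.

If $f|_C$ has type $(1,0)$, take $U$ and $A$ from Lemma~\ref{chain}. Every null vector $x\in V$ lies in some $Z\in S^\ell_{q,p}$, and the null vectors span $V$. Therefore $U$ is null, $A(V)\subset U^\perp/U$, and $\langle Ax,Ax\rangle=0$ for all null $x$. A Hermitian form vanishing on the null cone of an indefinite form is a real multiple of that form. So $\langle Ax,Ax\rangle=c\langle x,x\rangle$ for some real $c$. If $c\ne0$, then $A$ is injective and $f$ is the restriction of a standard embedding. If $c=0$, then the preimage of $A(V)$ in $W$ is a null subspace containing all $f(Z)$.

Finally, a null subspace lies in a null subspace $B'$ of dimension $\ell'$, and $Gr(q',B')$ is a maximal complex submanifold of $S^{\ell'}_{q',p'}$. This proves (1).

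(2) Let $B_0\subset V$ and $W_-\subset W$ be maximal negative definite subspaces, and let $C=Gr(q,B_0)$. The orthogonal projection onto $W_-$ is injective on every negative definite subspace. It induces a holomorphic map $\sigma:D^{\ell'}_{q',p'}\to Gr(q',W_-)$. This map pulls the tautological subbundle back to the tautological subbundle, and $d\sigma$ does not increase the rank of tangent vectors.

By Corollary~\ref{main-cor}(1), $\sigma\circ f|_C$ is constant or a standard embedding. In the first case $f|_C$ has degree zero, and $f$ is constant by Lemma~\ref{chain}. In the second case $f|_C$ has degree one, and its differential takes a value of rank at least two. By Lemma~\ref{one} it is a standard embedding. Applying Lemma~\ref{chain} to $f$ or to $f^\circ$ completes the proof.
\end{proof}

\begin{thebibliography}{BEH11}

\bibitem[A74]{A74} H. Alexander, \emph{Holomorphic mappings from the ball and polydisc}, Math. Ann. 209 (1974), 249--256.

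\bibitem[AW01]{AW01} M. Andreatta and J. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. 146 (2001), 209--217.

\bibitem[At56]{At56} M. F. Atiyah, \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France 84 (1956), 307--317.

\bibitem[Atk83]{Atk83} M. D. Atkinson, \emph{Primitive spaces of matrices of bounded rank. II}, J. Austral. Math. Soc. Ser. A 34 (1983), 306--315.

\bibitem[BEH11]{BEH11} M. S. Baouendi, P. Ebenfelt and X. Huang, \emph{Holomorphic mappings between hyperquadrics with small signature difference}, Amer. J. Math. 133 (2011), 1633--1661.

\bibitem[BH05]{BH05} M. S. Baouendi and X. Huang, \emph{Super-rigidity for holomorphic mappings between hyperquadrics with positive signature}, J. Differential Geom. 69 (2005), 379--398.

\bibitem[Ba68]{Ba68} W. Barth, \emph{Fortsetzung meromorpher Funktionen in Tori und komplex-projektiven R\"aumen}, Invent. Math. 5 (1968), 42--62.

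\bibitem[BoP82]{BoP82} A. Boggess and J. Polking, \emph{Holomorphic extension of CR functions}, Duke Math. J. 49 (1982), 757--784.

\bibitem[Fa86]{Fa86} J. Faran, \emph{The linearity of proper holomorphic maps between balls in the low codimension case}, J. Differential Geom. 24 (1986), 15--17.

\bibitem[G26]{G26} Y. Gao, \emph{A high-rank gap theorem for type-I bounded symmetric domains}, arXiv:2609.06348.

\bibitem[Ha80]{Ha80} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980), 121--176.

\bibitem[H99]{H99} X. Huang, \emph{On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. 51 (1999), 13--33.

\bibitem[HZZ]{HZZ} X. Huang, Y. Zhang and W. Zhu, \emph{A Hopf lemma for holomorphic maps into hyperquadrics}, arXiv:2609.03316.

\bibitem[HM99]{HM99} J.-M. Hwang and N. Mok, \emph{Holomorphic maps from rational homogeneous spaces of Picard number 1 onto projective manifolds}, Invent. Math. 136 (1999), 209--231.

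\bibitem[K18]{K18} S.-Y. Kim, \emph{Holomorphic maps between closed $SU(\ell,m)$-orbits in Grassmannian}, arXiv:1809.01933.

\bibitem[KMS]{KMS} S.-Y. Kim, N. Mok and A. Seo, \emph{Proper holomorphic maps between bounded symmetric domains with small rank differences}, arXiv:2307.03390.

\bibitem[KZ15]{KZ15} S.-Y. Kim and D. Zaitsev, \emph{Rigidity of proper holomorphic maps between bounded symmetric domains}, Math. Ann. 362 (2015), 639--677.

\bibitem[M08]{M08} N. Mok, \emph{Characterization of standard embeddings between complex Grassmannians by means of varieties of minimal rational tangents}, Sci. China Ser. A 51 (2008), 660--684.

\bibitem[NO22]{NO22} A. Naldi and G. Occhetta, \emph{Morphisms between Grassmannians}, Proc. Japan Acad. Ser. A 98 (2022).

\bibitem[Ne99]{Ne99} Yu. A. Neretin, \emph{Conformal geometry of symmetric spaces and generalized linear-fractional maps of Krein--Shmul'yan}, Sb. Math. 190 (1999), 255--283.

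\bibitem[Ng12]{Ng12} S.-C. Ng, \emph{Cycle spaces of flag domains on Grassmannians and rigidity of holomorphic mappings}, Math. Res. Lett. 19 (2012), 1219--1236.

\bibitem[OT24]{OT24} G. Occhetta and E. Tondelli, \emph{Morphisms between Grassmannians, II}, Arch. Math. 122 (2024).

\bibitem[OSS]{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[PS89]{PS89} K. Paranjape and V. Srinivas, \emph{Self maps of homogeneous spaces}, Invent. Math. 98 (1989), 425--444.

\bibitem[P07]{P07} H. Poincar\'e, \emph{Les fonctions analytiques de deux variables et la repr\'esentation conforme}, Rend. Circ. Mat. Palermo 23 (1907), 185--220.

\bibitem[Ta74]{Ta74} H. Tango, \emph{On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $Gr(n,1)$}, J. Math. Kyoto Univ. 14 (1974), 415--460.

\bibitem[Ta76]{Ta76} H. Tango, \emph{On morphisms from projective space $\P^n$ to the Grassmann variety $Gr(n,d)$}, J. Math. Kyoto Univ. 16 (1976), 201--207.

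\bibitem[T93]{T93} I-H. Tsai, \emph{Rigidity of proper holomorphic maps between symmetric domains}, J. Differential Geom. 37 (1993), 123--160.

\bibitem[W79]{W79} S. Webster, \emph{On mapping an $n$-ball into an $(n+1)$-ball in complex spaces}, Pacific J. Math. 81 (1979), 267--272.

\end{thebibliography}

\end{document}
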